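\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fnl}{f_{\rm NL}}

\title{Solvable multifield inflation beyond the Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slow-roll inflation with an $R^2$ term and any number of scalars is studied without assuming that one field direction dominates. We find the necessary and sufficient condition for the number of e-folds to be the sum of a scalaron part and a matter part. It holds for all scale-invariant sectors, with arbitrary quartic and non-minimal couplings, for minimally coupled Goldstone sectors and for their combinations. In the adiabatic limit the observables follow in closed form. For scale-invariant matter the Starobinsky value of $r$ is a sharp lower bound, and sub-Planckian fields cannot raise $n_s$ by more than $5\times10^{-4}$. Light Goldstone bosons instead give $r<3(1-n_s)^2$. With decay constants around the Planck mass they yield $n_s\approx0.973$, as current data prefer, and $r\approx10^{-3}$. A measurement of $r$ can therefore distinguish the two origins of a flat potential.
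\end{abstract}

\noindent{\bf Keywords:} multifield inflation, scale invariance, Goldstone bosons, scalaron, non-minimal couplings

\section*{Objectives}
\begin{itemize}
\item The overall aim is to obtain the predictions of particle-physics inflation when many fields are active.
\item The first step is to determine when the number of e-folds is additive, and to compute it.
\item The second step is to derive bounds that hold for every scale-invariant matter sector.
\item The third step is to show how Goldstone bosons evade those bounds and to compare them with data.
\end{itemize}

\section{Introduction}

Inflation needs a nearly flat potential, and particle physics offers two reasons for such flatness: scale invariance and Goldstone's theorem. Salvio (2025) reviewed both and embedded them in one theory, which contains generic matter and the $R^2$ term of Starobinsky (1980). The scalar degree of freedom carried by this term is called the scalaron. The review argues that the theory agrees with observations when the scalaron direction, or the Higgs direction at large non-minimal coupling $\xi$, is much flatter than all the others. It gives no predictions for the general multifield case.

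That case has since become more relevant. For the spectral index $n_s$ and the tensor-to-scalar ratio $r$, Balkenhol (2025) finds
\be
n_s=0.9682\pm0.0032\ \ \mbox{(CMB)},\qquad n_s=0.9728\pm0.0029\ \ \mbox{(CMB+DESI)}, \label{data}
\ee
and $r<0.034$ at 95\% confidence from the cosmic microwave background (CMB). The second value of $n_s$ includes baryon acoustic oscillations and disfavors both the scalaron and the Higgs limit. It should be read with some caution, because the two data sets are in mild tension.

Several parts of the multifield problem are understood. Starobinsky (1985) obtained an additive number of e-folds for curvature-driven inflation together with minimally coupled scalars that interact only gravitationally. Kaiser (2014) and Christodoulidis (2025) showed that non-minimally coupled quartic models reproduce the single-field predictions when some $\xi\gg1$. The latter work treats any number of fields and finds $N\approx\frac34\sum_I\xi_I\varphi_I^2/M_P^2$ on the attractor, $M_P$ being the reduced Planck mass. With the $R^2$ term, two-field models have been studied numerically or along a valley by Kannike (2015), Mori (2017) and He (2018). Salvio (2021) did so for a pseudo-Nambu-Goldstone boson (PNGB).

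Here Starobinsky's additive formula is extended to interacting and non-minimally coupled fields, and all the theories that admit such a formula are characterized (Sec.~\ref{multi}). No expansion in $1/\xi$ is made, and the fields need not lie on an attractor when the observed modes leave the horizon. Sec.~\ref{elem} derives from it coupling-independent bounds on $r$ and $n_s$. Sec.~\ref{comp} applies it to PNGBs. All numbers quoted as predictions are evaluations of the closed formul\ae\ in the text.

\section{Multifield inflation: an additive number of e-folds}\label{multi}

\subsection{The theory and the approximations}

Let us set $M_P=1$, use the mostly plus signature and consider
\be
\int d^4x\sqrt{-g}\left[\frac{1+\sF(\varphi)}{2}R+\frac{R^2}{6f_0^2}-\frac12\gamma_{\alpha\beta}(\varphi)\partial_\mu\varphi^\alpha\partial^\mu\varphi^\beta-V(\varphi)\right]. \label{action}
\ee
The number of scalars is arbitrary. Their metric $\gamma_{\alpha\beta}$ is $\delta_{\alpha\beta}$ for elementary fields and the coset metric for PNGBs. We take $f_0^2>0$ and $V\geq0$, with a vacuum $\varphi_0$ where $V=\sF=0$. This is the scalar sector of the general theory of Salvio (2025) when the Weyl-squared term is negligible during inflation.

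The $R^2$ term is removed in the standard way, by adding $-(R-3f_0^2\Xi/2)^2/(6f_0^2)$ with an auxiliary field $\Xi$. The Lagrangian becomes $\frac12FR-\frac12\gamma_{\alpha\beta}\partial_\mu\varphi^\alpha\partial^\mu\varphi^\beta-V_J$, where
\be
F\equiv1+\sF+\Xi,\qquad V_J\equiv V+U_0\,\Xi^2,\qquad U_0\equiv\frac{3f_0^2}{8}.
\ee
We use $X=(F,\varphi)$, with $F>0$, as independent fields. After $g_{\mu\nu}\to g_{\mu\nu}/F$ the potential is $U=V_J/F^2$ and the field metric is $3\,dF^2/(2F^2)+\gamma_{\alpha\beta}d\varphi^\alpha d\varphi^\beta/F$. Thus, for any two functions $A$ and $B$,
\be
\nabla A\cdot\nabla B=\frac23F^2\,\partial_FA\,\partial_FB+F\,\partial A\cdot\partial B,\qquad \partial A\cdot\partial B\equiv\gamma^{\alpha\beta}\partial_\alpha A\,\partial_\beta B. \label{dot}
\ee

We work at leading order in slow roll, where the fields depend on the scale factor $a$ through
\be
\frac{dX}{d\ln a}=-v,\qquad v\equiv\nabla\ln U,\qquad \epsilon=\frac{|v|^2}{2}. \label{flow}
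\ee
Let $N(X)$ be the number of e-folds from $X$ to a final surface of constant $U$. The $\delta N$ formalism of Starobinsky (1985), Sasaki (1996) and Lyth (2005) gives the curvature power spectrum $P_{\mathcal R}$, the ratio $r$ and the superhorizon part of the local non-Gaussianity:
\be
P_{\mathcal R}=\frac{U|\nabla N|^2}{12\pi^2},\qquad r=\frac{8}{|\nabla N|^2},\qquad \fnl=\frac5{12}\frac{\nabla N\cdot\nabla|\nabla N|^2}{|\nabla N|^4}. \label{deltaN}
\ee
The right-hand sides are evaluated at horizon exit. Differentiating $\ln P_{\mathcal R}$ along~(\ref{flow}) gives\footnote{Sasaki (1996) also keeps in $n_s$ a term with the Riemann tensor of the field metric. For flat $\gamma_{\alpha\beta}$ the sectional curvature is $-1/6$ and this term is $-|v_\perp|^2/9$, where $v_\perp$ is the part of $v$ orthogonal to $\nabla N$. Being non-positive, it cannot spoil the upper bound of Sec.~\ref{nsbound}. In Sec.~\ref{light} it is of order $1/N^2$.}
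\be
1-n_s=|v|^2+v\cdot\nabla\ln|\nabla N|^2. \label{ns}
\ee
Except in Secs.~\ref{light} and~\ref{obs}, we assume that no further curvature perturbation is produced after the final surface.

\subsection{The condition for additivity}

For the scalaron alone one has the familiar functions
\be
N_0(F)=\frac34\left(F-1-\ln F\right),\qquad r_0(F)=\frac{64}{3(F-1)^2},\qquad 1-n_0(F)=\frac{8(F+1)}{3(F-1)^2}. \label{star}
\ee
Now take any function $\nu(\varphi)$ with $\nu=\partial\nu=0$ at $\varphi_0$, and define $\N\equiv N_0(F)+\nu(\varphi)$. Since $\Xi=F-1-\sF$,
\be
\frac23F^2\partial_F\N=\frac{F(F-1)}2,\qquad \partial_F\ln U=\frac{2U_0\Xi}{V_J}-\frac2F,\qquad \partial\ln U=\frac{\partial V-2U_0\Xi\,\partial\sF}{V_J}. \label{ders}
\ee
Inserting these in~(\ref{dot}) one finds
\be
v\cdot\nabla\N=1+\frac{F}{V_J}\Big[U_0\Xi(F-1)-V_J+\partial\nu\cdot\partial V-2U_0\Xi\,\partial\nu\cdot\partial\sF\Big].
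\ee
The first two terms in the bracket add up to $U_0\Xi\sF-V$, so
\be
v\cdot\nabla\N=1+\frac{F}{V_J}\Big[\big(\partial\nu\cdot\partial V-V\big)+U_0\Xi\,\big(\sF-2\,\partial\nu\cdot\partial\sF\big)\Big]. \label{master}
\ee
Therefore, if
\be
\boxed{\partial\nu\cdot\partial V=V,\qquad \partial\nu\cdot\partial\sF=\frac{\sF}{2},} \label{cond}
\ee
then $v\cdot\nabla\N=1$. This means that
\be
\boxed{\N=\frac34\left(F-1-\ln F\right)+\nu(\varphi)} \label{clock}
\ee
decreases by exactly one unit per e-fold along \emph{every} solution of~(\ref{flow}), for any $f_0$.

Conditions~(\ref{cond}) are also necessary. Suppose that some sum $h(F)+\nu(\varphi)$, with $\nu$ stationary at $\varphi_0$, decreases by one unit per e-fold along every solution. At $\varphi=\varphi_0$ only the $F$ derivatives contribute, and $\partial_F\ln U=2/[F(F-1)]$. This forces $h'=N_0'$. The bracket in~(\ref{master}) must then vanish everywhere. At fixed $\varphi$ it is a first-degree polynomial in $\Xi$, so both of its coefficients vanish, which is~(\ref{cond}).

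There is an exact identity behind this result. The Jordan-frame equation for $F$, the trace of the metric equations and the equations for $\varphi$ are
\be
R=4U_0\Xi,\qquad 3\Box F=FR-4V_J-\gamma_{\alpha\beta}\partial_\mu\varphi^\alpha\partial^\mu\varphi^\beta,\qquad D^\mu\partial_\mu\varphi^\alpha=\partial^\alpha V-\frac R2\partial^\alpha\sF .
\ee
Contracting the last one with $\partial_\alpha\nu$ and using~(\ref{cond}) one obtains, with no slow-roll approximation,
\be
\Box\left(\frac34F+\nu\right)=\frac R4+\left(\nu_{;\alpha\beta}-\frac14\gamma_{\alpha\beta}\right)\partial_\mu\varphi^\alpha\partial^\mu\varphi^\beta . \label{exact}
\ee
In the scale-invariant case below the last term vanishes. Then $\frac34F+\nu$ is proportional to the kernel of the scale current, used in exactly scale-invariant models by Garc\'ia-Bellido (2011) and Ferreira (2017). Here the current is not conserved, but its divergence is fixed by $R$ alone.

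\subsection{Solvable matter sectors}\label{sectors}

Conditions~(\ref{cond}) hold, with $\nu\geq0$, in the following cases.
\begin{enumerate}
\item[(a)] \emph{Scale-invariant sectors.} Let $\gamma_{\alpha\beta}=\delta_{\alpha\beta}$, $V=\lambda_{\alpha\beta\gamma\delta}\varphi^\alpha\varphi^\beta\varphi^\gamma\varphi^\delta/4!$ and $\sF=\xi_{\alpha\beta}\varphi^\alpha\varphi^\beta$. By Euler's theorem on homogeneous functions, a solution for all values of the couplings is
\be \nu=\frac{\varphi^2}{8},\qquad \varphi^2\equiv\varphi^\alpha\varphi^\alpha. \label{nuSI}\ee
\item[(b)] \emph{Minimally coupled sectors.} Let $\sF=0$, with any $\gamma_{\alpha\beta}$ and any smooth $V$ whose minimum $\varphi_0$ is non-degenerate. In the basin of $\varphi_0$ define $\nu(\varphi)=\int_0^\infty V(\varphi(\tau))\,d\tau$, where $d\varphi/d\tau=-\partial V$ and $\varphi(0)=\varphi$. The flow and its derivatives converge exponentially, so $\nu$ is smooth. Moreover $d\nu/d\tau=-V$, which is~(\ref{cond}). This $\nu$ is the number of e-folds that the sector would give in Einstein gravity. PNGBs of any coset are included.
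\item[(c)] \emph{Sectors with $\sF^2\propto V$}, as in Kallosh (2014). The second condition then follows from the first. For one canonical field $\nu=\int_{\varphi_0}^{\varphi}(V/V')\,d\varphi$. A non-minimally coupled Higgs field with a symmetry-breaking potential is an example.
\item[(d)] \emph{Combinations.} If $\gamma_{\alpha\beta}$ is block diagonal and $V$ and $\sF$ are sums over blocks of the above types, $\nu$ is the sum of the corresponding functions.
\end{enumerate}

The $R^2$ term may also be absent. The fields are then confined to the surface $\Xi=0$. Eqs.~(\ref{dot}), (\ref{ders}) and~(\ref{cond}) give $\nabla\N\cdot\nabla\Xi=F\Xi/2$, so $\nabla\N$ is tangent to that surface. Hence $|\nabla\N|$ and $v\cdot\nabla\N$ are unchanged by the restriction, and this section and the next apply with $F=1+\sF$.

This provides two checks. Case (a) gives $\N=\frac34[\sF-\ln(1+\sF)]+\varphi^2/8$, whose first term is the estimate of Christodoulidis (2025). Case (c) with $\sF\propto1+\cos(\varphi/f)$ gives Eq.~(2.20) of Curia (2026).

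\subsection{Observables}

By~(\ref{clock}), $N=\N-\N_e$, where the label $e$ denotes the point at which the trajectory meets the final surface. The results below are expressed through $\N=N+\N_e$. If that surface is placed where $\epsilon=1$, then $\N_e=0.29$ for the scalaron and $\N_e=1$ for a minimally coupled quartic field.\footnote{In general, if $\epsilon\geq1$ on the rest of the flow line, $U$ falls there at least as fast as $a^{-2}$. Thus either $\N_e\leq1$ or $\N_e\leq1+\frac12\ln(U_e/U_1)$, with $U_1$ the minimum of $U$ on $\N=1$. A large $\N_e$ requires an exponentially large hierarchy in $U$.}

With several fields $\N_e$ depends on the trajectory, and this dependence can be bounded. The separation of two nearby solutions obeys $D\,\delta X/d\ln a=-\mathcal H\,\delta X$, where $\mathcal H\equiv\nabla\nabla\ln U$. The vector $v$ obeys the same equation. Write $\delta X=c\,v+\delta_{\rm iso}$ with $\delta_{\rm iso}\cdot v=0$, and take the scalar product of the equation with $\delta_{\rm iso}$:
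\be
\frac{d|\delta_{\rm iso}|^2}{d\ln a}=-2\,\delta_{\rm iso}\cdot\mathcal H\,\delta_{\rm iso}\leq-2\eta_{\rm iso}|\delta_{\rm iso}|^2 .
\ee
Here $\eta_{\rm iso}$ is the smallest eigenvalue of $\mathcal H$ restricted to the directions orthogonal to $v$. The final surface is orthogonal to $v$, so the end point is displaced by the final value of $\delta_{\rm iso}$. It follows that
\be
|\nabla N-\nabla\N|\leq\Delta,\qquad\Delta\equiv|\nabla\N|_e\,\exp\left(-\int\eta_{\rm iso}\,d\ln a\right), \label{Delta}
\ee
with the integral taken from horizon exit to the end.

When the isocurvature modes decay at any time before the end of inflation, nearby trajectories merge and $\N_e$ is a constant. This is the adiabatic limit, see Elliston (2011), and it is assumed unless stated otherwise. Then $|\nabla N|^2$ equals
\be
\boxed{S\equiv|\nabla\N|^2=\frac38(F-1)^2+Fs,\qquad s\equiv\partial\nu\cdot\partial\nu .} \label{S}
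\ee
The fraction of $P_{\mathcal R}$ due to the matter fields is $x\equiv Fs/S$. From~(\ref{dot}),
\be
\nabla\N\cdot\nabla S=\frac{F(F-1)}2\left[\frac34(F-1)+s\right]+F^2\,\partial\nu\cdot\partial s ,
\ee
and~(\ref{deltaN}) becomes
\be
r=\frac8S=(1-x)\,r_0(F),\qquad \frac{12}5\fnl=\frac{F-x(F+1)/2}{S}+x^2\,\frac{\partial\nu\cdot\partial s}{s^2}. \label{rf}
\ee

\section{Elementary inflatons: bounds from scale invariance}\label{elem}

We compare a generic model with pure scalaron inflation at the same $\N$. Let $\bar F>1$ solve $N_0(\bar F)=\N$, and define $\bar r\equiv r_0(\bar F)\approx12/\N^2$ and $\bar n_s\equiv n_0(\bar F)\approx1-2/\N$. For $\N=55$ one has $\bar F=78.7$, $\bar r=3.5\times10^{-3}$ and $\bar n_s=0.9648$.

\subsection{The tensor-to-scalar ratio}\label{rbound}

For scale-invariant matter Eq.~(\ref{nuSI}) gives $s=\nu/2$. Only the weaker property $s\leq\nu$ is needed here. At fixed $\N$ it implies
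\be
S\leq\Sigma(F)\equiv\frac38(F-1)^2+F\left[\N-N_0(F)\right].
\ee
The allowed values of $F$ are those with $N_0(F)\leq\N$. They form an interval whose upper end is $\bar F$. Since $FN_0'=\frac34(F-1)$, on this interval $\Sigma'=\N-N_0\geq0$. Therefore $S\leq\Sigma(\bar F)=\frac38(\bar F-1)^2$, that is
\be
\boxed{r\geq\bar r.} \label{rmin}
\ee
Equality holds only for $F=\bar F$, where $\nu=0$. No choice of field content, couplings or initial conditions lowers $r$ below the Starobinsky value.

Away from the adiabatic limit, Eq.~(\ref{Delta}) gives instead $\sqrt{8/r}\leq\sqrt{8/\bar r}+\Delta$. Suppose only that $\N_e\leq1$ and $\int\eta_{\rm iso}\,d\ln a\geq0$, so that isocurvature modes are not amplified overall. The bound on $S$, applied at the end point, gives $\Delta<1.61$. For $\N\leq55$ one then still has $r>3.3\times10^{-3}$.

The property $s\leq\nu$ is preserved when sectors are combined. It also holds for every solvable sector in which $w\equiv\sqrt V$ is convex, such as minimally coupled free fields with any masses. Indeed, Eq.~(\ref{cond}) reads $\partial\nu\cdot\partial w=w/2$. Differentiating this relation and contracting with $\partial\nu$ shows that, along $d\varphi/d\tau=-\partial w$,
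\be
\frac{d}{d\tau}(s-\nu)=2\,w_{;\alpha\beta}\,\partial^\alpha\nu\,\partial^\beta\nu\geq0 .
\ee
The flow ends at $\varphi_0$, where $s-\nu=0$, so $s\leq\nu$ at its starting point.

\subsection{Non-Gaussianity and the spectral index}\label{nsbound}

Let us return to scale-invariant matter. Substituting $s=\nu/2=(\N-N_0)/2$ in~(\ref{S}) and~(\ref{rf}),
\be
\boxed{\frac8r=S=\frac{F\N}{2}+\frac38\left(F\ln F-F+1\right),\qquad \fnl=\frac5{12}\,\frac{F-x/2}{S}.} \label{SI}
\ee
Since $1-x=3(F-1)^2/(8S)$, both quantities depend only on $F$ and $\N$. At given $\N$, all models of this class lie on a single curve in the $(r,\fnl)$ plane.

For $F<1$ one has $S<\N/2+3/8$, which gives $r>0.15$ for any $\N\leq100$. We can thus take $F\geq1$. In this range
\be
\frac SF=\frac\N2+\frac38\left(\ln F-1+\frac1F\right) \label{SF}
\ee
grows with $F$ and is at least $\N/2$. Two consequences are
\be
0<\fnl\leq\frac{5}{6\N},\qquad x=\frac{F\varphi^2}{16S}\leq\frac{\varphi^2}{8\N}. \label{xmax}
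\ee

The spectral index does depend on the couplings, but only through one vector. Let $\perp$ denote the projection orthogonal to $\nabla\N$. The relation $v\cdot\nabla\N=1$ means that $v=\nabla\N/S+v_\perp$. Eq.~(\ref{ns}) then reads
\be
1-n_s=\frac{F+1-x/2}{S}+|v_\perp|^2+\frac{v_\perp\cdot\nabla_\perp S}{S}\ \geq\ \frac{F+1-x/2}{S}-\frac{|\nabla_\perp S|^2}{4S^2},
\ee
where the square has been completed. Regarding $S$ as the function of $F$ and $\N$ in~(\ref{SI}), we have $\nabla_\perp S=(\partial S/\partial F)\nabla_\perp F$, with
\be
F\frac{\partial S}{\partial F}=S+\frac38(F-1),\qquad |\nabla_\perp F|^2=\frac23F^2-\frac{F^2(F-1)^2}{4S}=\frac23F^2x .
\ee
Therefore
\be
n_s\leq1-\frac{F+1}{S}+\frac{x}{2S}+\frac x6\left[1+\frac{3(F-1)}{8S}\right]^2. \label{nsmax0}
\ee

Both $S$ and $S/F$ are largest at $F=\bar F$, so $(F+1)/S\geq1-\bar n_s$. Also, $\frac38(F-1)^2\leq S$ implies $3(F-1)/(8S)\leq\sqrt{3r}/8$. Using~(\ref{xmax}) and restoring $M_P$, we arrive at
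\be
\boxed{n_s-\bar n_s\leq\left[\frac16\left(1+\frac{\sqrt{3r}}8\right)^2+\frac r{16}\right]x\leq\frac{0.023}{\N}\,\frac{\varphi^2}{M_P^2},} \label{nsmax}
\ee
where the last step uses $r<0.034$.

If $|\varphi|\leq M_P$ at horizon exit and $\N\geq50$, the index exceeds the Starobinsky value by less than $5\times10^{-4}$. This holds for any number of fields, on or off the attractor. Conversely, reaching $n_s=0.9728$ with $50\leq\N\leq55$ requires $|\varphi|>4.3\,M_P$.

The coefficient $1/6$ cannot be reduced within Eqs.~(\ref{flow})--(\ref{ns}). Take one field with negligible $V$ and $\sF=\xi\varphi^2$, in the regime $F\gg1$ and $x\approx\varphi^2/(6F)\ll1$. Then $v^\varphi\approx-4\xi\varphi$ and $v^F\approx\frac43(1+\xi\varphi^2)$. Eq.~(\ref{ns}) gives $n_s-\bar n_s\approx-8\xi(1+12\xi)\,x$, which equals $x/6$ for $\xi=-1/24$.

\section{Composite inflatons: Goldstone bosons with the scalaron}\label{comp}

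A Goldstone sector never satisfies $s\leq\nu$ everywhere. Its field space is compact, so the boundary of the basin of $\varphi_0$ contains stationary points with $V>0$. Near a non-degenerate one $\nu$ grows only logarithmically, while $s\geq V^2/|\partial V|^2$ diverges as a power. Such sectors can therefore evade~(\ref{rmin}).

\subsection{Arbitrary masses}

Let $\sF=0$ and define $q\equiv FV/V_J$. Eq.~(\ref{ders}) gives
\be
v^F=\frac{4F(1-q)}{3(F-1)},\qquad v^\alpha=q\,\frac{\partial^\alpha V}{V}. \label{vmin}
\ee
Inserting~(\ref{vmin}) and~(\ref{S}) in~(\ref{ns}), we obtain
\be
1-n_s=\frac{8(1-q)}{3(F-1)^2}\left[1-q+F-\frac x2(F+1)\right]+\frac{q^2|\partial V|^2}{FV^2}+q\,x\,\frac{\partial V\cdot\partial s}{Vs}. \label{nsG}
\ee

Consider now the potential of natural inflation, Freese (1990), which Salvio (2025) derives from a QCD-like theory: $V=\Lambda^4(1+\cos\theta)$, with $\theta\equiv\phi/f$ and $f$ the decay constant. Integrating $\nu'=V/V'$,
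\be
\nu=-2f^2\ln\sin\frac\theta2,\qquad s=f^2\cot^2\frac\theta2=f^2\left(e^{\nu/f^2}-1\right). \label{nat}
\ee
The last two terms of~(\ref{nsG}) become $q^2/(Fs)+qx\,(1/s+1/f^2)$.

Eqs.~(\ref{clock}), (\ref{rf}), (\ref{nsG}) and~(\ref{nat}) give the slow-roll observables of minimally coupled natural-scalaron inflation as explicit functions of the fields at horizon exit. In Salvio (2021) they were computed numerically. For $f_0\to\infty$ one has $F,q,x\to1$ and $v^F\to0$. One then recovers $1-n_s=r/4+1/f^2$, the known relation of natural inflation.

\subsection{Light Goldstone bosons}\label{light}

Let us take the PNGB mass $m=\Lambda^2/f$ much smaller than the scalaron mass $M_0=f_0/\sqrt2$, at fixed $f$. Then $q\ll1$, and~(\ref{vmin}) integrates to $\tan(\theta/2)\propto(F-1)^{-m^2/M_0^2}$. For $m/M_0\to0$ the PNGB is frozen during scalaron inflation, and $\theta$ is simply a misalignment angle.

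It is known that a frozen field can contribute to $P_{\mathcal R}$ later on and raise $n_s$, see Langlois (2004) and Byrnes (2025). The role of axions near a hilltop was pointed out by Kim (2010). The closest work is Gorgulho (2026), where such an axion rolls after inflation and shifts the observables, also for the Starobinsky potential and for $f<M_P$. We do not claim this mechanism as new. Our aim is to derive the relations that it implies in the theory~(\ref{action}).

In this limit additivity holds even if the PNGB does not roll slowly later. Indeed, once scalaron inflation is over and while the Hubble rate is $H\gg m$, the energy density is a fixed function of $a\,e^{-N_0(F)}$. Here $a$ is normalized, and $F$ evaluated, at horizon exit. The PNGB is still at rest, so the subsequent history depends only on its initial value $\phi$. The total expansion up to a uniform-density surface after thermalization is thus $N_0(F)+\nu(\phi)$ plus a constant, for some function $\nu$. This function reduces to~(\ref{nat}) when the PNGB drives a second slow-roll stage.

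Whatever $\nu$ is, Eqs.~(\ref{S}) and~(\ref{rf}) apply, and so does~(\ref{nsG}) with $q=0$. The result is
\be
\boxed{1-n_s=\left(1-\frac x2\right)\big[1-n_0(F)\big],\qquad r=(1-x)\,r_0(F).} \label{half}
\ee
The same argument holds for any number of light PNGBs.

Thus the tilt is at most halved. The reason is that $\phi$ is canonical in the Jordan frame, which produces the factor $F$ multiplying $s$ in~(\ref{S}). A frozen field that is canonical in the Einstein frame would instead give $n_s\to1-2\epsilon\approx1$ when it dominates $P_{\mathcal R}$. Furthermore, Eqs.~(\ref{star}) and~(\ref{half}) give
\be
\frac{r}{3(1-n_s)^2}=\frac{1-x}{(1-x/2)^2}\left(\frac{F-1}{F+1}\right)^2<1. \label{rmax}
\ee

A second stage of inflation also shortens the first one, which lowers $n_0(F)$. Let us see which effect wins when~(\ref{nat}) applies. At leading order in $1/N_0$ we have $F=4N_0/3$, and~(\ref{half}) becomes
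\be
1-n_s=\frac1{N_0}+\frac1{N_0+2s},\qquad N_0=\N-\nu .
\ee
This is smaller than $2/\N$ if and only if $(s-\nu)(\N-2\nu)>\nu^2$. With $y\equiv\nu/f^2$ the condition reads
\be
\frac{\N}{f^2}>2y+\frac{y^2}{e^y-1-y}.
\ee
For $y>0$ one has $e^y-1-y<y^2e^y/2$, so the right-hand side exceeds $2y+2e^{-y}>2$. It tends to $2$ as $y\to0$. At this order, therefore, some angle $\theta$ gives $n_s>\bar n_s$ if and only if
\be
\boxed{f<\sqrt{\N/2}\;M_P\approx5M_P.} \label{fmax}
\ee
This is an upper bound on $f$, whereas natural inflation by itself requires $f\gtrsim5M_P$.

\subsection{Comparison with observations}\label{obs}

For $f\sim M_P$ the second stage is of the fast-roll type studied by Linde (2001), and $\nu$ can be computed for small $\theta$. The universe contains the oscillating scalaron, which behaves as dust, and the nearly constant energy density $2\Lambda^4$. Thus $a^{3/2}\propto\sinh bt$, with $b^2=3\Lambda^4/2$. The PNGB obeys $\ddot\phi+3H\dot\phi=m^2\phi$, and the solution that starts at rest is
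\be
\phi(t)=\phi(0)\,\frac{b\,\sinh kt}{k\,\sinh bt},\qquad k^2\equiv b^2+m^2 .
\ee
Once the dust is diluted, $\phi\propto\phi(0)\,a^\kappa$ with $\kappa=3(k-b)/(2b)$. All trajectories then leave the hilltop along the same curve, and differ only in when they do so. Therefore
\be
\nu\approx\frac1\kappa\ln\frac2\theta,\qquad s\approx\frac{1}{(\kappa f\theta)^2},\qquad \kappa=\frac32\left(\sqrt{1+\frac{2}{3f^2}}-1\right). \label{fast}
\ee
The relative corrections to $s$ are of order $\theta^2$, from anharmonicity, and $\theta^{3/\kappa}$, from the residual dust. We assume that the scalaron remnants never dominate again, as is the case if the scalaron decays before the PNGB.

The additive constant in $\nu$ has been chosen to match~(\ref{nat}) at large $f$, where $\kappa\to1/(2f^2)$. With this choice $\N$ is the number of e-folds in the two stages together, up to a term of order one. Eq.~(\ref{rf}) gives $\fnl=\frac56\kappa x^2+\mathcal O(1/N_0)$, and the observed amplitude of $P_{\mathcal R}$ fixes $f_0$.

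\begin{table}[h]
\centering
\begin{tabular}{ccc|ccccc|cc}
\hline
 & & & \multicolumn{5}{c|}{$\N=50$} & \multicolumn{2}{c}{$\N=55$}\\
$f/M_P$ & $\nu$ & $s$ & $F$ & $x$ & $n_s$ & $10^3r$ & $\fnl$ & $n_s$ & $10^3r$\\
\hline
0.5 & 1.5 & 34 & 69.9 & 0.57 & 0.972 & 1.9 & 0.4 & 0.974 & 1.7\\
1 & 4.8 & 84 & 65.5 & 0.78 & 0.974 & 1.1 & 0.2 & 0.976 & 1.0\\
1.5 & 10.0 & 165 & 58.4 & 0.89 & 0.973 & 0.74 & 0.1 & 0.976 & 0.65\\
2 & 17.3 & 277 & 48.5 & 0.94 & 0.969 & 0.56 & 0.1 & 0.973 & 0.49\\
\hline
\multicolumn{3}{c|}{scalaron only} & 71.9 & 0 & 0.961 & 4.2 & 0.02 & 0.965 & 3.5\\
\hline
\end{tabular}
\caption{Eqs.~(\ref{half}) and~(\ref{fast}) evaluated at $\theta=1/4$, with $F$ fixed by $N_0(F)=\N-\nu$.}\label{tab}
\end{table}

Table~\ref{tab} lists some examples, all at the same angle. Higher orders in slow roll, or a shift of $\N$ by one unit, change $n_s$ by an amount of order $10^{-3}$ or less. All the PNGB entries lie within $1.4\sigma$ of the CMB+DESI value in~(\ref{data}). They also satisfy the bound on $r$ and the constraint $\fnl=-0.9\pm5.1$ of Akrami (2020).

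The angle need not be finely adjusted, because the tilt saturates as $x\to1$. For $f=M_P$ and $\N=50$, the angles $\theta=0.5$, $0.1$, $10^{-2}$ and $10^{-3}$ give $n_s=0.968$, $0.977$, $0.975$ and $0.971$, respectively. This range is about one sixth of the interval $[0,\pi]$. For comparison, the recent model of Curia (2026) also allows $f\lesssim M_P$, but its $n_s$ then tends to the Starobinsky value.

\section{Conclusions}

The multifield theory~(\ref{action}) has an additive number of e-folds, Eq.~(\ref{clock}), if and only if Conditions~(\ref{cond}) hold. They hold for arbitrary scale-invariant sectors, for minimally coupled Goldstone sectors and for their combinations. In all these cases the observables are known in closed form, without requiring one direction to be flatter than the others. The two mechanisms lead to different predictions.
\begin{enumerate}
\item Scale-invariant matter gives, in the adiabatic limit, $r\geq\bar r\approx12/\N^2$ and $0<\fnl\leq5/(6\N)$. Its spectral index obeys~(\ref{nsmax}), so no number of sub-Planckian fields can account for the CMB+DESI value of $n_s$.
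\item Light Goldstone bosons obey~(\ref{half}), which implies $r<3(1-n_s)^2$. For a cosine potential they can raise $n_s$ when $f\lesssim5M_P$. With $f$ between $0.5M_P$ and $2M_P$ they fit the CMB+DESI value with $r\approx(0.5$--$2)\times10^{-3}$, and need neither a non-minimal coupling nor the Weyl-squared term.
\end{enumerate}

These results hold at leading order in slow roll, and some theories are not covered. Running couplings violate~(\ref{cond}), and so do generic mass terms for non-minimally coupled fields. Eq.~(\ref{master}) gives the size of the violation. In particular, inflation with a radiatively generated Planck scale is not solved here, and loop corrections can evade~(\ref{nsmax}), see Gialamas (2025). A large Weyl-squared term suppresses tensor modes, Salvio (2017), and can evade~(\ref{rmin}).

Within these limits, $n_s\approx0.973$ implies $r\lesssim2.2\times10^{-3}$ for light Goldstone bosons, while scale-invariant matter requires $r\geq3.5\times10^{-3}$ for $\N\leq55$. Forthcoming CMB experiments such as LiteBIRD aim at an uncertainty of about $10^{-3}$ on $r$ and will begin to probe this difference.

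\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Akrami, Y. et al.\ (Planck) (2020). Astron.\ Astrophys.\ 641, A9.
\item Balkenhol, L. et al.\ (2025). arXiv:2512.10613.
\item Byrnes, C.~T., Cort\^es, M. and Liddle, A.~R. (2025). \emph{Curvaton in light of ACT results}.
\item Christodoulidis, P., Rosati, R. and Sfakianakis, E.~I. (2025). arXiv:2504.12406.
\item Curia, M., Delle Rose, L., De Vito, A.~M. and Racioppi, A. (2026). arXiv:2612.37125.
\item Elliston, J., Mulryne, D.~J., Seery, D. and Tavakol, R. (2011). JCAP 11, 005.
\item Ferreira, P.~G., Hill, C.~T. and Ross, G.~G. (2017). Phys.\ Rev.\ D 95, 043507, arXiv:1610.09243.
\item Freese, K., Frieman, J.~A. and Olinto, A.~V. (1990). Phys.\ Rev.\ Lett.\ 65, 3233.
\item Garc\'ia-Bellido, J., Rubio, J., Shaposhnikov, M. and Zenh\"ausern, D. (2011). Phys.\ Rev.\ D 84, 123504.
\item Gialamas, I.~D., Karam, A., Racioppi, A. and Raidal, M. (2025). \emph{Has ACT measured radiative corrections to the tree-level Higgs-like inflation?}
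\item Gorgulho, D.~S., Putti, M., Gonzalez Quaglia, R., Dimastrogiovanni, E., Fasiello, M. and Roest, D. (2026). arXiv:2606.12549.
\item He, M., Starobinsky, A.~A. and Yokoyama, J. (2018). arXiv:1804.00409.
\item Kaiser, D.~I. and Sfakianakis, E.~I. (2014). Phys.\ Rev.\ Lett.\ 112, 011302.
\item Kallosh, R., Linde, A. and Roest, D. (2014). Phys.\ Rev.\ Lett.\ 112, 011303.
\item Kannike, K. et al.\ (2015). arXiv:1502.01334.
\item Kim, S.~A., Liddle, A.~R. and Seery, D. (2010). Phys.\ Rev.\ Lett.\ 105, 181302.
\item Langlois, D. and Vernizzi, F. (2004). arXiv:astro-ph/0403258.
\item Linde, A. (2001). JHEP 11, 052.
\item Lyth, D.~H. and Rodr\'iguez, Y. (2005). Phys.\ Rev.\ Lett.\ 95, 121302.
\item Mori, T., Kohri, K. and White, J. (2017). arXiv:1705.05638.
\item Salvio, A. (2017). Eur.\ Phys.\ J.\ C 77, 267.
\item Salvio, A. (2021). JCAP 10, 011, arXiv:2107.03389.
\item Salvio, A. (2025). \emph{Inflationary scenarios beyond the Standard Model}, arXiv preprint, January 2025.
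\item Sasaki, M. and Stewart, E.~D. (1996). Prog.\ Theor.\ Phys.\ 95, 71.
\item Starobinsky, A.~A. (1980). Phys.\ Lett.\ B 91, 99.
\item Starobinsky, A.~A. (1985). JETP Lett.\ 42, 152.
\end{list}}

\end{document}
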